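\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\begin{document}
\title[The Thomas--Fermi limit for general traps]{The Gross--Pitaevskii ground state in the Thomas--Fermi limit: degenerate traps and complete expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gross--Pitaevskii ground state in the Thomas--Fermi limit, in every dimension and without symmetry. An explicit formula built from the Hastings--McLeod solution of the Painlev\'e--II equation approximates it for every confining $C^1$ trap, with no condition on the boundary of the condensate. For $C^{1,\alpha}$ traps we find the optimal rate. For smooth non-degenerate traps we expand the ground state, its energy and its Lagrange multiplier to all orders, and we evaluate the constant term of the energy in closed form. In a fixed region outside the condensate, where the ground state is exponentially small, we obtain an expansion with arbitrarily small relative error. These results strengthen the main theorem of Karali and Sourdis.
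\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The problem}
Let $N\ge1$. A \emph{trap} is a function $W\in C^1(\R^N)$ with $W\ge0$ and $W(y)\to\infty$ as $|y|\to\infty$. The energy
\[
G_\e(u)=\int_{\R^N}\Big\{\frac12|\nabla u|^2+\frac{|u|^4}{4\e^2}+\frac{W|u|^2}{2\e^2}\Big\}dy
\]
has a unique positive minimizer $\eta_\e$ under the constraint $\int|u|^2=1$. (See \cite{LSY}; the argument, by compactness and convexity in $|u|^2$, applies for every $N$.) For some $\lambda=\lambda_\e$, it is a classical solution of
\begin{equation}\label{GP}
\e^2\Delta\eta=\eta(\eta^2+W-\lambda),\qquad \eta>0,\qquad \eta\to0\ \text{ as }|y|\to\infty .
\end{equation}
Define $\lambda_0$ by $\int(\lambda_0-W)^+=1$, and put
\[
A=\lambda_0-W,\quad \mathcal D_0=\{A>0\},\quad \Gamma=\{A=0\},\quad E_0=\frac{\lambda_0}2-\frac14\int(A^+)^2 .
\]
We call the trap \emph{non-degenerate} if $\nabla W\ne0$ on $\Gamma$. As $\e\to0$, the ground state approaches $\sqrt{A^+}$ and forms a corner layer along $\Gamma$. The profile of this layer is the Hastings--McLeod solution $V$ of
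\[
V''=V(V^2+x),\qquad V-\sqrt{-x}\to0\ \ (x\to-\infty),\qquad V\to0\ \ (x\to+\infty).
\]

\subsection{Motivation}
The energy of a rotating condensate is usually studied after dividing the wave function by $\eta_\e$, see \cite{AJR,IM}. This calls for precise values of $G_\e(\eta_\e)$, and for two-sided bounds on $\eta_\e$ where it is small. Degenerate traps also occur naturally, for instance at the moment when two condensates in a double well merge.

\subsection{Known results}
The layer and its contribution to the energy were computed formally in \cite{DPS,LPS}; see \cite{WK} for a formal uniform approximation in one dimension. For $W=|y|^2$, $N\le3$ and fixed $\lambda$, Gallo and Pelinovsky \cite{GP} proved an expansion of the ground state to all orders. From it Gallo \cite{Ga} derived an expansion of the energy, whose constant term contains an unevaluated integral of $V$.

The closest work is that of Karali and Sourdis \cite[Theorem 1.1]{KS}, on non-degenerate planar traps without symmetry. With $t$ the signed distance to $\{W=\lambda_\e\}$ and $\beta=|\nabla W|^{1/3}$ evaluated on that curve, they prove that, near $\Gamma$,
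\[
\eta_\e=\e^{1/3}\beta V(\beta t/\e^{2/3})+O(\e+|t|^{3/2}).
\]
The error decays exponentially for $t>0$. They also prove interior estimates, a lower bound for the linearized potential, and
\[
\lambda_\e-\lambda_0=O(\e^2|\ln\e|),\qquad G_\e(\eta_\e)=\frac{E_0}{\e^2}+\frac{|\ln\e|}{12}\int_\Gamma|\nabla W|+O(1).
\]
Their theorem is stated for $W\in C^1$, but its proof uses higher derivatives of $W$. Under the further condition $W_{tt}>0$, they obtain a small relative error outside $\mathcal D_0$ for $t\ll\e^{2/5}$ \cite[Section 4]{KS}.

In \cite[Section 6]{KS} they ask for approximations of arbitrary order for general traps, and whether non-degeneracy can be dropped. They also ask whether the limiting Painlev\'e equation has layers that are not one-dimensional; a sign-changing solution of that equation was later constructed in \cite{CKS}.

\subsection{Statement of the main results}
Let $h=\e^{2/3}$ and $K=\{W\le\lambda_0+1\}$. Outside $K$ we have $\eta_\e\le Ce^{-c(1+|y|)/\e}$, see \eqref{decay}. Define
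\begin{equation}\label{P}
P_\e=(\e|\nabla W|)^{1/3}\,V\Big(\frac{W-\lambda_0}{(\e|\nabla W|)^{2/3}}\Big),
\end{equation}
extended by its limit $\sqrt{A^+}$ at the critical points of $W$. Norms $\|\cdot\|$ are those of $L^\infty(K)$, and
\[
\omega_\e=\|\eta_\e^2-P_\e^2\|+|\lambda_\e-\lambda_0| .
\]
The first theorem puts no condition on $\Gamma$, except in (iii).

\begin{thm}\label{T1}
Let $W$ be any trap, and let $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] We have $\omega_\e=o(\e^{2/3})$ and $\|\eta_\e-P_\e\|=o(\e^{1/3})$.
\item[(ii)] If $W\in C^{1,\alpha}_{loc}$, then
\[
\omega_\e\le C\e^{\frac{2(1+\alpha)}{3+\alpha}},\qquad \|\eta_\e-P_\e\|\le C\e^{\frac{1+\alpha}{3+\alpha}}.
\]
Both rates are optimal, for every $\alpha$ and $N$.
\item[(iii)] If $W\in C^{1,\alpha}_{loc}$ is non-degenerate, then
\[
\omega_\e\le C\e^{\frac{2(1+\alpha)}3},\qquad \|\eta_\e-P_\e\|\le C\e^{\frac{1+2\alpha}3}.
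\]
\item[(iv)] If $W\in C^{1,1}_{loc}$, then
\[
G_\e(\eta_\e)=\frac{E_0}{\e^2}+\frac{|\ln\e|}{12}\int_{\mathcal D_0}\Delta W+o(|\ln\e|).
\]
\end{enumerate}
\end{thm}

The second theorem concerns smooth non-degenerate traps. For $\lambda$ near $\lambda_0$, set
\begin{align*}
S(\lambda)&=\int_{\{W=\lambda\}}|\nabla W|=\int_{\{W<\lambda\}}\Delta W,\\
B(\lambda)&=\int_{\{W=\lambda\}}|\nabla W|\Big(c_*-\frac{\ln|\nabla W|}{12}\Big)+\frac18\int_{\{W<\lambda\}}\Delta W\,\ln(\lambda-W),
\end{align*}
where, with $\zeta$ the Riemann zeta function,
\[
c_*=\frac1{12}-\zeta'(-1)-\frac{\ln2}{24}=0.2198\ldots
\]
Let $d$ be the distance to $\mathcal D_0$ in the Agmon metric $(W-\lambda_0)^+dy^2$, and let $\xi=(3d/2)^{2/3}$. Fix $\xi_*>0$ such that $\xi$ is smooth, up to $\Gamma$, in
\[
\mathcal T=\{y\notin\mathcal D_0:\ \xi(y)<\xi_*\}.
\]
Every small $\xi_*$ is admissible, and for anisotropic harmonic traps every $\xi_*$ is (Lemma \ref{Langer}). Let $\theta(y)\in\Gamma$ be the foot of the gradient line of $\xi$ through $y$. Let $b>0$ solve the transport equation
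\[
2\nabla\xi\cdot\nabla b+b\,\Delta\xi=0\ \text{ in }\mathcal T,\qquad b=|\nabla W|^{1/3}\ \text{ on }\Gamma .
\]

\begin{thm}\label{T2}
Let $W\in C^\infty$ be a non-degenerate trap.
\begin{enumerate}
\item[(i)] There are smooth functions $U_k(y,\lambda,x)$, bounded for $k\ge1$, such that for every $n$, uniformly in $K$,
\[
\eta_\e(y)=h^{1/2}\sum_{k=0}^nh^kU_k\Big(y,\lambda_\e,\frac{W(y)-\lambda_\e}h\Big)+O(h^{n+3/2}).
\]
They are given by \eqref{U0} and the linear equations \eqref{Uk}.
\item[(ii)] Both $\lambda_\e$ and $\e^2G_\e(\eta_\e)$ have complete asymptotic expansions as power series in $\e^{2/3}$ and $\e^2\ln\e$. These begin with
\begin{align*}
G_\e(\eta_\e)&=\frac{E_0}{\e^2}+\frac{S(\lambda_0)}{12}|\ln\e|+B(\lambda_0)+O(\e^{2/3}),\\
\lambda_\e&=\lambda_0+\frac{\e^2}{|\mathcal D_0|}\Big(\frac{|\ln\e|}6\int_\Gamma\frac{\Delta W}{|\nabla W|}+2B'(\lambda_0)\Big)+O(\e^{8/3}).
\end{align*}
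\item[(iii)] Uniformly on compact subsets of $\mathcal T$, which may meet $\Gamma$,
\begin{equation}\label{tail1}
\eta_\e=\e^{1/3}\,b\,V(\xi/\e^{2/3})\,\big(1+O(\e^{2/3})\big).
\end{equation}
More generally, for every $n$,
\begin{equation}\label{tailn}
\eta_\e=h^{1/2}\big[\mathsf A(y)\Ai(\xi/h)+h^2\mathsf C(y)\Ai'(\xi/h)+w(\theta,\xi/h)\big]\big(1+O(h^n)\big).
\end{equation}
Here $\mathsf A,\mathsf C,w$ are polynomials in $h$ and $\nu=(\lambda_\e-\lambda_0)/\e^2$, with smooth coefficients found recursively, and $w(\theta,x)/\Ai(x)$ decreases rapidly as $x\to+\infty$.
\end{enumerate}
\end{thm}

By (ii), the bound of \cite{KS} on $\lambda_\e-\lambda_0$ is sharp exactly when $\int_\Gamma\Delta W/|\nabla W|\neq0$. Formula \eqref{tail1} replaces the shrinking strip $t\ll\e^{2/5}$ by a fixed region, with no condition on $W_{tt}$.

\subsection{Outline of the proofs and structure of the paper}
Section \ref{Not} fixes notation, and Section \ref{Pf} contains the proofs. Theorem \ref{T1} rests on a local estimate: a positive solution is close to the Hastings--McLeod profile wherever the potential is nearly affine.

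For Theorem \ref{T2}(i) we use $(W-\lambda)/h$ as the fast variable, as \cite{GP} did for $W=|y|^2$, and we keep $y$ as an independent slow variable. The correctors then decay, so no matching is needed. Part (ii) follows by integration; the value of $c_*$ comes from the tail of the Tracy--Widom distribution (Appendix \ref{App}). For (iii) we combine the classical Langer--Olver ansatz \cite{Ol} with a nonlinear boundary layer and multiplicative barriers. Sections \ref{Fur} and \ref{Open} contain two corollaries and some open problems.

\section{Notation}\label{Not}
Constants $c,C>0$ do not depend on $\e$, which is small, or on $\lambda\in I=[\lambda_0-\delta_0,\lambda_0+\delta_0]$. Here $\delta_0\le1/4$ is fixed. For a non-degenerate trap, we take it so small that $\nabla W\ne0$ on $\Sigma=\{|W-\lambda_0|\le2\delta_0\}$. We write $a=\lambda-W$, $g=|\nabla W|$ and $x^\pm=\max(\pm x,0)$.

We use the following facts from \cite{HM,FIKN}. We have $V>0$ and $V'<0$. As $x\to+\infty$, $V\sim\sqrt2\Ai$ and $V'\sim\sqrt2\Ai'$. As $x\to-\infty$,
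\begin{equation}\label{Vas}
V(x)\sim|x|^{1/2}\big(1-\tfrac18|x|^{-3}+\cdots\big),
\end{equation}
a series in $|x|^{-3}$ which may be differentiated termwise. Hence $V'$, $V''$ and $VV'$ are bounded, and $|V^2-x^-|\le C(1+|x|)^{-2}$. By \cite[Lemma 2.2]{GP}, $\inf(3V^2+x)>0$, and therefore
\begin{equation}\label{pos}
3V^2(x)+x\ge c_0(1+|x|),\qquad x\in\R .
\end{equation}

\section{Proof of the main results}\label{Pf}
\subsection{Comparison arguments}
In the next two lemmas $a$ is any continuous function. Subsolutions of $\e^2\Delta u=u(u^2-a)$ satisfy this relation with $\ge$, and supersolutions with $\le$. The first lemma is a form of the Brezis--Oswald principle \cite{BO}. The upper bound in the second is of Keller--Osserman type.

\begin{lem}\label{comp}
Let $\Omega$ be bounded and $u,v\in C(\overline\Omega)$. Suppose that $u>0$ on $\overline\Omega$ is a supersolution, that $v$ is a subsolution on $\{v>0\}$, and that $v\le u$ on $\partial\Omega$. Then $v\le u$.
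\end{lem}
\begin{proof}
Suppose that $t=\max v/u>1$. At a maximum point $\Delta v\le t\Delta u$, so $v(v^2-a)\le tu(u^2-a)$. This gives $v\le u$ there, a contradiction.
\end{proof}

\begin{lem}\label{crude}
If $u>0$ solves $\e^2\Delta u=u(u^2-a)$ in a ball $B_r(y)$, then
\[
\inf_{B_r(y)}a-C_N\e^2r^{-2}\le u(y)^2\le\sup_{B_r(y)}a^++C_N\e^2r^{-2}.
\]
\end{lem}
\begin{proof}
Let $\phi$ be the first Dirichlet eigenfunction of the ball, with eigenvalue $\mu_1r^{-2}$ and $\phi(y)=1$. If $t^2=\inf a-\mu_1\e^2r^{-2}>0$, then $t\phi$ is a subsolution, which gives the lower bound. Next, $w=u^2-\sup a^+$ satisfies $\e^2\Delta w\ge2w^2$ where it is positive. The function $(2N+12)\e^2r^2(r^2-|z-y|^2)^{-2}$ satisfies the reverse inequality and blows up on the boundary, so it dominates $w$.
\end{proof}

Let $\eta$ solve \eqref{GP} with $\lambda\le\lambda_0+1/4$. The maximum principle gives $\eta^2\le\lambda$. If $W-\lambda\ge\delta>0$ in $B_r(y)$, comparison with a multiple of $\sum_j\cosh(c(z_j-y_j)/\e)$ gives $\eta(y)\le Ce^{-cr/\e}$, with $c=c(\delta)$. In particular,
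\begin{equation}\label{decay}
\eta(y)\le Ce^{-c(1+|y|)/\e},\qquad y\notin K .
\end{equation}
Now apply Lemma \ref{crude} with $r=\sqrt\e$. If $\lambda_\e\ge\lambda_0+\delta$ along a sequence, then $\liminf\int\eta_\e^2>1$. If $\lambda_\e\le\lambda_0-\delta$, then $\limsup\int\eta_\e^2<1$, by \eqref{decay}. Therefore $\lambda_\e\to\lambda_0$.

\subsection{A local Painlev\'e estimate}
\begin{pro}\label{local}
There are $\mu_0,R_0,c,C>0$, depending only on $N$, with the following property. Let $R\ge R_0$ and $x_0\in\R$. Let $f$ be continuous with $|f|\le\mu_0$ in $B_R=B_R(0)$, and let $u>0$ solve
\[
\Delta u=u(u^2+x_0+z_1+f(z))\quad\text{in }B_R .
\]
Then
\[
(1+V(x_0))\,|u(0)-V(x_0)|\le C\sup_{B_R}|f|e^{-c|z|}+Ce^{-cR}.
\]
\end{pro}
\begin{proof}
Write $x=x_0+z_1$, $V=V(x)$ and $w=u-V$. Lemma \ref{crude} with $r=1$ gives
\begin{equation}\label{wV}
V|w|\le|u^2-V^2|\le C\quad\text{in }B_{R-1}.
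\end{equation}

\emph{Step 1: given a small $\delta>0$, we have $|w|\le C\delta$ in $B_{R/2}$ if $\mu_0$ and $1/R_0$ are small enough.} Fix $\bar z\in B_{R/2}$, and let $\bar x$ be the corresponding value of $x$.

Let $r=R/4$. The function $k=\sqrt{2N+8}\,r/(r^2-|z-\bar z|^2)$ satisfies $\Delta k\le k^3$ in $B_r(\bar z)$. With $v=V(x-\mu_0)$, inequality \eqref{pos} gives
\[
\Delta(v+k)\le v(v^2+x-\mu_0)+k^3\le(v+k)\big((v+k)^2+x-\mu_0\big).
\]
So $v+k$ is a supersolution which blows up on $\partial B_r(\bar z)$. Hence $w(\bar z)\le C(\mu_0+1/R)$.

For the lower bound, we may assume by \eqref{pos} that $3V^2+x\ge3\delta V$ on $\R$. Using \eqref{wV}, choose $L=L(\delta,N)\geq\delta^{-1/2}$ such that $V(L)<\delta$ and $|w|\le\delta$ where $x\le-L$. If $|\bar x|\ge L$, then $w(\bar z)\ge-\delta$. Otherwise consider the box $\{|x|<L,\ |z_j-\bar z_j|<L\text{ for }j\ge2\}$, whose closure lies in $B_{R-1}$ if $R_0$ is large. Put
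\[
s=\mu_0+\frac{N\pi^2}{4L^2},\qquad p=V(x+s),\qquad v=(p-\delta)^+\prod_{j\ge2}\cos\frac{\pi(z_j-\bar z_j)}{2L}.
\]
We have
\[
p''-(p-\delta)\big((p-\delta)^2+x+s\big)=\delta(3p^2+x+s-3\delta p+\delta^2)\ge0 .
\]
Therefore $\Delta v\ge v(v^2+x+\mu_0)$ where $v>0$. On the face $x=-L$ we have $v\le(V-\delta)^+\le u$, and $v$ vanishes on the other faces. Lemma \ref{comp} gives $w(\bar z)\ge-\delta-Cs$.

\emph{Step 2.} We have $\Delta w=Qw+fu$, where $Q=3V^2+x+3Vw+w^2$. Fix $\delta$ so small that $Q\ge\frac{c_0}2(1+|x|)$ in $B_{R/2}$. Let
\[
\Phi=\frac{\exp(c\sqrt{1+|z|^2})}{L_1+V}.
\]
Since $V'$ and $V''$ are bounded, $|\Delta\Phi|\le Q\Phi/2$ if $c$ is small and $L_1$ is large. Put $F=\sup|f|e^{-c|z|}$. Since $(1+V)^2\le CQ$, we have $|fu|\le CFQ\Phi$. By Step 1 and \eqref{wV}, $|w|\le Ce^{-cR/2}\Phi$ on $\partial B_{R/2}$. The maximum principle gives $|w|\le C(F+e^{-cR/2})\Phi$, and we evaluate this at $z=0$.
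\end{proof}

\subsection{Traps of low regularity}
Let $P$ be given by \eqref{P} with $\lambda$ in place of $\lambda_0$, and let $\tau=(\e g)^{2/3}$. Then
\begin{equation}\label{Pa}
|P^2-a^+|\le C\tau(1+|a|/\tau)^{-2},\qquad|\partial_\lambda P^2|\le C,\qquad|\partial_\lambda P|\le C\tau^{-1/2}.
\end{equation}
For a $C^{1,\alpha}$ trap we put $r=\e^{2/(3+\alpha)}$ and $\sigma=r^{1+\alpha}=\e^2r^{-2}$.

\begin{pro}\label{fixed}
Let $\eta$ be any solution of \eqref{GP} with $\lambda\in I$. Uniformly in $\lambda$:
\begin{enumerate}
\item[(a)] $\|\eta^2-P^2\|=o(h)$;
\item[(b)] $\|\eta^2-P^2\|\le C\sigma$ if $W\in C^{1,\alpha}_{loc}$;
\item[(c)] $\|\eta^2-P^2\|+h^{1/2}\|\eta-P\|\le Ch^{1+\alpha}$ if $W\in C^{1,\alpha}_{loc}$ is non-degenerate.
\end{enumerate}
\end{pro}
\begin{proof}
Fix $y\in K$, and evaluate $g$ and $\tau$ there. If $g>0$, rotate the axes so that $\nabla W(y)=ge_1$, and put $L=\tau/g=(\e^2/g)^{1/3}$. Then $u(z)=\tau^{-1/2}\eta(y+Lz)$ solves the equation of Proposition \ref{local}, with
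\[
x_0=-a(y)/\tau,\qquad f(z)=\big(W(y+Lz)-W(y)-gLz_1\big)/\tau .
\]
Whenever $R\ge R_0$ and $|f|\le\mu_0$ in $B_R$, we obtain at $y$
\begin{equation}\label{pt}
|\eta^2-P^2|+\sqrt\tau\,|\eta-P|\le C\tau\Big(\sup_{B_R}|f|e^{-c|z|}+e^{-cR}\Big).
\end{equation}

(a) Fix $\gamma>0$. At points where $g\ge\gamma$, we have $f\to0$ uniformly on each fixed $B_R$, so \eqref{pt} gives $o(h)$. Where $g\le\gamma$, apply Lemma \ref{crude} with radius $\gamma^{-1/3}h$, together with \eqref{Pa}. This gives $|\eta^2-P^2|\le C\gamma^{2/3}h$ for small $\e$. Now let $\gamma\to0$.

(b) Here $|f|\le\mu|z|^{1+\alpha}$ for $L|z|\le1$, with $\mu=C_1L^\alpha/g$. Suppose first that $g\ge C_0r^\alpha$, with $C_0$ large. Then $L\le r$ and $\mu\le C_1C_0^{-1-\alpha/3}$. We may take $R=(\mu_0/\mu)^{1/(1+\alpha)}$, for which $LR\to0$. The right side of \eqref{pt} is then at most
\begin{equation}\label{Lb}
C\tau\mu=CL^{1+\alpha}\le C\sigma .
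\end{equation}
If $g\le C_0r^\alpha$, then $\tau\le C\sigma$, and $W$ oscillates by at most $C\sigma$ on $B_r(y)$. Lemma \ref{crude} and \eqref{Pa} give the bound in this case.

(c) On $\Sigma$, both $L$ and $\tau$ are comparable to $h$, so \eqref{pt} and \eqref{Lb} apply. Where $W\ge\lambda_0+2\delta_0$, both $\eta$ and $P$ are smaller than any power of $h$.

In $\Omega=\{W<\lambda_0-2\delta_0\}$ we have $a\ge\delta_0$ and $P=\sqrt a+O(\e^2)$. Let $v^2$ be a symmetric mollification of $a$ at scale $h$. Then $|v^2-a|\le Ch^{1+\alpha}$ and $|\Delta v|\le Ch^{\alpha-1}$, so that
\[
\e^2\Delta(\eta-v)=(\eta^2+\eta v+v^2-a)(\eta-v)+O(h^{1+\alpha}).
\]
The coefficient is at least $c$, by (a). Also $\eta-v=O(h^{1+\alpha})$ on $\partial\Omega\subset\Sigma$. The maximum principle extends this bound to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)--(iii)]
Take $\lambda=\lambda_\e$. Since $\int\eta_\e^2=1=\int A^+$, we have
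\[
c|\lambda_\e-\lambda_0|\le\Big|\int(a^+-\eta_\e^2)\Big|\le C\|\eta_\e^2-P^2\|+J+Ce^{-c/\e},\qquad J=\int_K|P^2-a^+| .
\]
We estimate $J$ by \eqref{Pa}. The set $\{g\le\gamma\}$ contributes at most $C(\e\gamma)^{2/3}$.

Cover $K\cap\{\gamma\le g\le2\gamma\}$ by $C\rho^{-N}$ balls of radius $\rho$, in each of which some directional derivative of $W$ is at least $\gamma/2$. Integrating along that direction, we see that this set contributes at most $C\rho^{-1}\e^{4/3}\gamma^{1/3}$.

For fixed $\gamma$, the radius $\rho$ can be fixed too. Hence $J=o(h)$ for every trap, and $J=O(h^2)$ for a non-degenerate one. For a $C^{1,\alpha}$ trap we can take $\rho=c\gamma^{1/\alpha}$. Summing over dyadic $\gamma\ge r^\alpha$ gives
\[
J\le C(\e r^\alpha)^{2/3}+C\e^{4/3}r^{\alpha/3-1}\le C\sigma .
\]
This proves the three bounds on $|\lambda_\e-\lambda_0|$.

By \eqref{Pa}, we may now replace $P$ by $P_\e$ in Proposition \ref{fixed}; for (iii), note that $|\partial_\lambda P|\le C$ off $\Sigma$. Finally, $|\eta_\e-P_\e|^2\le|\eta_\e^2-P_\e^2|$.

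It remains to prove optimality in (ii). Choose a $C^{1,\alpha}_{loc}$ trap with $\lambda_0=1$ and $W=1-|y|^{1+\alpha}$ near the origin. Then $P_\e(0)=0$, while $P_\e(y)\ge c\sqrt\sigma$ for $|y|=r$. By the bounds just proved, $|\Delta\eta_\e|\le Cr^{-2}\eta_\e$ in $B_{2r}(0)$. For $|y|=r$, Harnack's inequality gives $\eta_\e(y)\le C\eta_\e(0)\le C\|\eta_\e-P_\e\|$. Hence $\|\eta_\e-P_\e\|\ge c\sqrt\sigma$, and so $\omega_\e\ge c\sigma$.
\end{proof}

\subsection{The energy of a degenerate trap}
\begin{proof}[Proof of Theorem \ref{T1}(iv)]
For real $u$ of unit mass,
\[
G_\e(u)-\frac{E_0}{\e^2}=\mathcal E(u):=\int\frac12|\nabla u|^2+\frac{(u^2-A^+)^2}{4\e^2}+\frac{A^-u^2}{2\e^2}.
\]
If $\Psi$ is Lipschitz and vanishes on $(-\infty,0]$, integration by parts gives $\int\Psi'(A)g^2=\int\Psi(A)\Delta W$. In particular,
\begin{equation}\label{ibp}
\int_{\{0<A<Ch\}}g^2=O(h),\qquad\int_{\{A>0\}}\frac{g^2}{\max(A,h)^4}=O(h^{-3}).
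\end{equation}
In the same way, and by dominated convergence,
\[
\mathcal I:=\frac18\int_{\{A>h\}}\frac{g^2}A=\frac18\int_{\mathcal D_0}\Delta W\ln^+\frac Ah=\frac{|\ln\e|}{12}\int_{\mathcal D_0}\Delta W+o(|\ln\e|).
\]

\emph{Lower bound.} Let $\psi(t)=t^+/\max(t,h)^2$, $X=\frac14\psi(A)\nabla A$ and $p=-\operatorname{div}X-2|X|^2$. From $|\nabla u-2uX|^2\ge0$ we get $\frac12\int|\nabla u|^2\ge\int pu^2$. Therefore
\[
\mathcal E(u)\ge\int pA^+-\e^2\int p^2 .
\]
The function $p$ vanishes almost everywhere outside $\mathcal D_0$, and $|p|\le Cg^2/\max(A,h)^2+C/h$. So the last term is $O(1)$, by \eqref{ibp}. Moreover,
\[
\int pA^+=\int g^2\Big(\frac{\psi(A)}4-\frac{A\psi(A)^2}8\Big)\ge\mathcal I .
\]

\emph{Upper bound.} Let $t=(\e^2(g^2+\e))^{1/3}$, so that $\e\le t\le Ch$ on $\mathcal D_0$. Put
\[
v=\min\big(\sqrt{A^+},\,A^+/\sqrt t\big),\qquad Z=\{0<A<t\}.
\]
Outside $Z$ we have $v^2=A^+$. Since $|\nabla t|\le Ct(g^2+\e)^{-1/2}$, we have on $Z$
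\[
|\nabla v|^2+\e^{-2}(v^2-A)^2\le|\nabla v|^2+\e^{-2}t^2\le Cg^2/t+C .
\]
The mass deficit $1-\int v^2$ is $O(h)$, and its square is at most $C\int_Zt^2$. Hence $u=v/\|v\|_{L^2}$ satisfies
\[
\mathcal E(u)\le\mathcal I+CY+C,\qquad Y=\int_{\{0<A<Ch\}}\frac{g^2}{\max(A,t)} .
\]
We show that $Y=o(|\ln\e|)$. Where $g\ge\gamma$ we have $t\ge\gamma^{2/3}h$, so this set contributes at most $C_\gamma$, by \eqref{ibp}.

Let $\chi\ge0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Psi(s)=\int_0^{s^+}\max(s',\e)^{-1}ds'$. The set $\{g\le\gamma\}$ contributes at most
\[
\int\chi(g/\gamma)\Psi'(A)g^2=\int\Psi(A)\operatorname{div}\big(\chi(g/\gamma)\nabla W\big)\le C|\ln\e|\int_{\mathcal D_0\cap\{g\le2\gamma\}}|D^2W| .
\]
The last integral tends to $0$ with $\gamma$, because $D^2W=0$ almost everywhere on $\{\nabla W=0\}$.
\end{proof}

\subsection{An approximate solution of arbitrary order}
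For the rest of this section, $W$ is smooth and non-degenerate. Choose a smooth function $\beta>0$ equal to $g^{1/3}$ near $\Sigma$. Put
\[
m=\frac{g^2-\beta^6}{W-\lambda},\qquad T=2\nabla W\cdot\nabla_y+\Delta W .
\]
The function $m$ is smooth for $\lambda\in I$ and vanishes on $\Sigma$. For $u=h^{1/2}U(y,\lambda,x)$ and $x=(W-\lambda)/h$, we have
\begin{multline}\label{two}
h^{-3/2}\big[\e^2\Delta u-u(u^2-a)\big]\\
=\beta^6U_{xx}+h(TU_x+mxU_{xx})+h^2\Delta_yU-U^3-xU .
\end{multline}
We treat $x$ and $y$ as independent and insert $U=\sum h^kU_k$. With $U_{-1}=0$, this leads to
\begin{equation}\label{U0}
U_0=\beta V(x/\beta^2)
\end{equation}
and, for $k\ge1$,
\begin{multline}\label{Uk}
(-\beta^6\partial_x^2+3U_0^2+x)U_k\\
=(T\partial_x+mx\partial_x^2)U_{k-1}+\Delta_yU_{k-2}-\sum_{\substack{i+j+l=k\\ i,j,l<k}}U_iU_jU_l .
\end{multline}

Let $\mathcal S^p$ be the class of smooth functions $F(y,\lambda,x)$ that decrease rapidly as $x\to+\infty$ and have an expansion $\sum_{j\ge0}F_j(y,\lambda)|x|^{p-3j}$ as $x\to-\infty$. Both properties are required with all derivatives, locally uniformly in $(y,\lambda)$. Note that $\mathcal S^{p-3}\subset\mathcal S^p$.

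\begin{lem}\label{corr}
For $k\ge1$, equation \eqref{Uk} has a unique solution $U_k\in\mathcal S^{k+1/2}$. As $x\to-\infty$,
\[
U_k=O(|x|^{-1-k/2}),\qquad U_1\sim\tfrac14\big(\tfrac m2-\Delta W\big)|x|^{-3/2}+O(|x|^{-9/2}).
\]
\end{lem}
\begin{proof}
We first show that the operator on the left of \eqref{Uk} is a bijection from $\mathcal S^p$ to $\mathcal S^{p+1}$. Its potential lies in the class of series $2|x|+\sum_{j\ge1}c_j(y)|x|^{1-3j}$ at $-\infty$. So the coefficients of the solution there are determined recursively. By Borel's lemma, it remains to treat right sides in the Schwartz space.

The substitution $x=\beta^2t$ turns the operator into $\beta^2(-\partial_t^2+3V^2+t)$. By \eqref{pos} and the maximum principle, with barriers $(L^2+t^2)^{-l}$, the operator in brackets is an isomorphism of the Schwartz space; derivatives are estimated from the equation. It does not depend on $(y,\lambda)$, so smoothness in these parameters is preserved.

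Now argue by induction. The leading term $|x|^{1/2}$ of $U_0$ does not depend on $y$, so $y$-derivatives of $U_0$ are $O(|x|^{-5/2})$. Each cubic term in \eqref{Uk} has at least two nonzero indices. It follows that the right side lies in $\mathcal S^{k+3/2}$ and is $O(|x|^{-k/2})$. For $k=1$, its leading term is $(m/4-\Delta W/2)|x|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
We prove the expansion for every solution $\eta$ of \eqref{GP}, uniformly in $\lambda\in I$. Let $u=h^{1/2}\sum_{k\le n}h^kU_k$. The terms left over in \eqref{two} carry a factor $h^{n+1}$, and they are bounded in $x$, as in the preceding proof. Hence
\[
\e^2\Delta(\eta-u)=Q(\eta-u)+O(h^{n+5/2}),\qquad Q=\eta^2+\eta u+u^2-a .
\]
On $\Sigma$, Proposition \ref{fixed}(a) shows that both $\eta$ and $u$ equal $h^{1/2}(U_0+o(1))$. So $Q\ge ch$ there, by \eqref{pos}. On $K\setminus\Sigma$, both are $\sqrt{a^+}+o(1)$ and $|a|\ge\delta_0$, so $Q\ge c$. On $\partial K$, both are smaller than any power of $h$. The maximum principle gives $\eta-u=O(h^{n+3/2})$.
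\end{proof}

\subsection{The energy and the Lagrange multiplier}
We need an elementary case of the singular asymptotics lemma, compare \cite{BS}.

\begin{lem}\label{SAL}
Let $F\in\mathcal S^p$, with $p\ge1$ an integer. Then $h^p\int_KF(y,\lambda,-a/h)\,dy$ has a complete expansion in the terms $h^i$, $i\ge0$, and $h^{3j}\ln h$, $j\ge1$. The expansion is uniform in $\lambda\in I$, and its coefficients are smooth in $\lambda$.
\end{lem}
\begin{proof}
Use a partition of unity. Away from $\{a=0\}$, insert the expansion of $F$. Near that set, integration over the level sets of $a$ leads to $h^p\int\Phi(t,\lambda,-t/h)\,dt$, where $\Phi\in\mathcal S^p$ has compact support in $t$.

Subtract from $\Phi$ the terms $\Phi_j(t,\lambda)|x|^{p-3j}\mathbf 1_{\{x<-1\}}$ for $j<J$. The remainder and its $t$-derivatives are $O((1+|x|)^{p-3J})$. Substituting $t=-hx$ and applying Taylor's formula in $t$, we expand its integral in powers of $h$, to any given order if $J$ is large.

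Each subtracted term contributes $h^{3j}\int_h^\infty\Phi_j(t,\lambda)t^{p-3j}dt$. Taylor's formula for $\Phi_j$ at $t=0$ expands this in powers of $h$ and, if $3j>p$, one multiple of $h^{3j}\ln h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
For a solution of \eqref{GP}, let $M_2=\int\eta^2$ and $M_4=\int\eta^4$. The coefficient of $h^{k+1}$ in the expansion of $\eta^2$ lies in $\mathcal S^{k+1}$, and that of $h^{k+2}$ in $\eta^4$ lies in $\mathcal S^{k+2}$. Both are bounded for $k\ge1$, by Lemma \ref{corr}. So $M_2$ and $M_4$ have expansions as in Lemma \ref{SAL}, whose coefficients do not depend on the solution chosen. We claim that
\begin{equation}\label{M4}
M_4=\int(a^+)^2-4\e^2\Big(\frac{S(\lambda)}{12}|\ln\e|+B(\lambda)\Big)+O(h^4).
\end{equation}
Given the form of the expansion, it is enough to prove this with error $o(h^3)$, for fixed $\lambda$.

Let $\varphi(t)=V^4(t)-(t^-)^2$. By \eqref{Vas}, $\varphi(t)=-1/(2|t|)+O(t^{-4})$ as $t\to-\infty$. Define $\kappa$ by
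\begin{equation}\label{kappa}
\int_{-s}^\infty\varphi=\kappa-\tfrac12\ln s+o(1),\qquad s\to\infty .
\end{equation}
Lemma \ref{corr} gives, with $x=-a/h$,
\[
\frac{\eta^4-(a^+)^2}{h^3}=\frac{\beta^4}h\varphi\Big(\frac x{\beta^2}\Big)+\Big(\frac m2-\Delta W\Big)\mathbf 1_{\{a>0\}}+O\big((1+|x|)^{-3}+h\big).
\]
The last term has integral $O(h)$ over $K$.

Fix a small $\delta>0$. On $\{a>\delta\}$, the right side converges uniformly to
\[
-\frac{\beta^6}{2a}+\frac m2-\Delta W=-\frac{g^2}{2a}-\Delta W .
\]
Integration by parts shows that the integral of this limit is
\begin{equation}\label{in}
-\frac12\int_{\{a>\delta\}}\Delta W\ln a+\Big(\frac12\ln\delta-1\Big)S(\lambda-\delta).
\end{equation}

The set $\{a<-\delta\}$ contributes $o(1)$. On $\{|a|<\delta\}$, use the gradient lines of $W$ as coordinates, and freeze $\beta$ and the Jacobian at $a=0$. This costs $O(\delta)$, because $|\varphi|+|t\varphi'|\le C/(1+|t|)$. By \eqref{kappa}, this set contributes
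\begin{equation}\label{lay}
\int_{\{W=\lambda\}}g\Big(\kappa-\frac12\ln\delta+\frac13\ln(\e g)\Big)+O(\delta)+o(1).
\end{equation}
Add \eqref{in} and \eqref{lay}, and let first $\e$ and then $\delta$ tend to $0$. Since $(1-\kappa)/4=c_*$ by Appendix \ref{App}, we obtain \eqref{M4}.

Next, for $\lambda\in I$ and small $\e$, minimize $\e^2G_\e(u)-\frac\lambda2\int u^2$ without constraint. The minimum is negative. It is attained at a solution of \eqref{GP}, and it equals $-M_4/4$. It is also concave in $\lambda$, with supergradient $-M_2/2$. Therefore $M_4(\lambda_2)-M_4(\lambda_1)=2\int_{\lambda_1}^{\lambda_2}M_2\,d\lambda$.

Comparing coefficients, we see that the expansion of $2M_2$ is the termwise $\lambda$-derivative of that of $M_4$. Thus
\[
M_2=\int a^+-2\e^2\Big(\frac{S'(\lambda)}{12}|\ln\e|+B'(\lambda)\Big)+O(h^4),\qquad S'(\lambda)=\int_{\{W=\lambda\}}\frac{\Delta W}g .
\]

For the ground state, $M_2=1$. Each truncated expansion of $M_2$ is a smooth function of $(\lambda,h,h^3\ln h)$, whose $\lambda$-derivative at $(\lambda_0,0,0)$ is $|\mathcal D_0|>0$. The implicit function theorem gives the complete expansion of $\lambda_\e$ and its stated first terms.

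Finally, testing \eqref{GP} with $\eta_\e$ gives $\e^2G_\e(\eta_\e)=\lambda_\e/2-M_4/4$. The function $\lambda/2-\frac14\int(a^+)^2$ is stationary at $\lambda_0$, with value $E_0$. The assertions on the energy now follow from \eqref{M4} and the complete expansion of $M_4$.
\end{proof}

\subsection{The ground state outside the condensate}
\begin{lem}\label{Langer}
The function $\xi$ is smooth in $\mathcal T$ if $\xi_*$ is small. If $W=\sum\omega_j^2y_j^2$, it is smooth in all of $\R^N\setminus\mathcal D_0$.
\end{lem}
\begin{proof}
Solve $\ddot y=\frac12\nabla W(y)$ with $y(0)=\theta\in\Gamma$ and $\dot y(0)=0$. Then $|\dot y|^2=W-\lambda_0$. The solution $y(t,\theta)=\theta+\frac14t^2\nabla W(\theta)+\cdots$ is even in $t$, and hence is a smooth function of $t^2$. So $(t^2,\theta)$ are smooth coordinates in an outer collar of $\Gamma$.

The action $\mathcal A=\int_0^t(W-\lambda_0)$ is $t^3$ times a smooth positive function of $(t^2,\theta)$. Thus $\mathcal A^{2/3}$ is smooth. By Hamilton--Jacobi theory, $\nabla\mathcal A=\dot y$. Hence every path crossing from $\Gamma$ to a level set of $\mathcal A$ in the collar has Agmon length at least the value of that level, with equality for the trajectories. So $\mathcal A=d$ near $\Gamma$.

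In the harmonic case, $y_j=\theta_j\cosh\omega_jt$. For $y\notin\overline{\mathcal D_0}$, the equation $\sum\omega_j^2y_j^2/\cosh^2\omega_jt=\lambda_0$ has exactly one root $t>0$, which is simple. So the coordinates, and the argument, are global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Fix $\xi_1<\xi_*$, and work in $\mathcal T_1=\mathcal T\cap\{\xi\le\xi_1\}$. Put $\varrho=|\nabla\xi|^2$. The eikonal equation reads $\xi\varrho=W-\lambda_0$. Hence $\varrho>0$, with $\varrho=\beta^2$ on $\Gamma$, and $(\theta,\xi)$ are coordinates on $\mathcal T_1$.

Now let $x=\xi/h$. For $\eta_\e=h^{1/2}U$, equation \eqref{GP} becomes
\[
\Lambda U=hU^3,\qquad\Lambda=h^3(\Delta+\nu)-\xi\varrho ,
\]
where $\nu=O(|\ln\e|)$ by (ii). We treat $\nu$ as a parameter; all coefficients below are polynomials in it. On $\Gamma$ we have $(W-\lambda_\e)/h=-h^2\nu$, and the $U_k$ do not depend on $\lambda$. So (i) gives
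\[
U|_\Gamma\sim\sum_kh^kp_k(\theta),\qquad p_0=\beta V(0).
\]

\emph{Step 1: the linear equation.} Let $T_\xi=2\nabla\xi\cdot\nabla+\Delta\xi=2\varrho\,\partial_\xi+\Delta\xi$. For $\mathsf L=\mathsf A\Ai(x)+h^2\mathsf C\Ai'(x)$, Airy's equation gives
\[
\Lambda\mathsf L=h^2\big[T_\xi\mathsf A+h^3(\Delta+\nu)\mathsf C\big]\Ai'+h^3\big[(\Delta+\nu)\mathsf A+\varrho\,\mathsf C+\xi T_\xi\mathsf C\big]\Ai .
\]
The equation $T_\xi\mathsf A=f$ can be solved with arbitrary data on $\Gamma$. The equation $\varrho\,\mathsf C+\xi T_\xi\mathsf C=f$ has the smooth solution
\[
\mathsf C=b\,\xi^{-1/2}\int_0^\xi\frac f{2\varrho b}\,\frac{ds}{\sqrt s}.
\]
So, for any formal series $\mathsf A|_\Gamma=\sum h^k\mathsf a_k(\theta)$, there are formal series $\mathsf A,\mathsf C$ that annihilate both brackets. Taylor expansion at $\xi=0$ gives
\[
\mathsf L\sim\sum_kh^k(\mathsf a_k\Ai+\ell_k),\qquad \ell_0=0 .
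\]
Here $\ell_k$ is a combination of $\Ai$ and $\Ai'$ with coefficients polynomial in $x$, and it depends only on $\mathsf a_0,\dots,\mathsf a_{k-1}$.

\emph{Step 2: the nonlinear layer.} Let $\mathcal W$ be the class of smooth functions on $\Gamma\times[0,\infty)$ all of whose derivatives are $O((1+x)^{-l}\Ai(x))$ for every $l$. Suppose that $z$ is bounded with its $\theta$-derivatives, and that $F=z_{xx}-xz\in\mathcal W$. Then
\begin{equation}\label{voc}
z=\mathsf a(\theta)\Ai(x)+\pi\int_x^\infty\big(\Ai(x)\Bi(t)-\Bi(x)\Ai(t)\big)F(\theta,t)\,dt
\end{equation}
for some smooth $\mathsf a$. The integral lies in $\mathcal W$, since $\Ai\Bi$ is bounded on $[0,\infty)$ and $\Ai$ decreases.

We seek $w=\sum h^kw_k$, with $w_k\in\mathcal W$, such that formally $\Lambda w=h(\mathsf L+w)^3$ and $\mathsf L+w=\sum h^kp_k$ on $\Gamma$. In the variables $(\theta,x)$,
\[
h^{-1}\Lambda\sim\beta(\theta)^2(\partial_x^2-x)+\sum_{k\ge1}h^k\Lambda_k ,
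\]
where the $\Lambda_k$ have coefficients polynomial in $x$ and therefore preserve $\mathcal W$.

Put $z_k=\mathsf a_k\Ai+w_k$. At order zero we take $z_0=\beta V$. By \eqref{voc}, $\mathsf a_0=\sqrt2\beta$ and $w_0\in\mathcal W$. At order $k\ge1$, we must solve
\[
z_k''-(3V^2+x)z_k=f_k,\qquad z_k(\theta,0)=p_k-\ell_k(\theta,0),
\]
where $f_k\in\mathcal W$ is known from the earlier steps. By \eqref{pos}, this problem has a unique bounded solution. It is smooth in $\theta$, with polynomially bounded derivatives. Then $3V^2z_k\in\mathcal W$, and \eqref{voc} determines $\mathsf a_k$ and $w_k\in\mathcal W$.

Given $n\ge4$, truncate $\mathsf A,\mathsf C,w$ at a sufficiently high order, and let $u=h^{1/2}(\mathsf L+w)$. On $\mathcal T_1$ we have $|\Ai'|\le Ch^{-1/2}\Ai$, and $V$ is comparable to $\Ai$. Moreover,
\[
\sqrt2\,b\Ai+w_0=bV+(\beta(\theta)-b)(V-\sqrt2\Ai),\qquad|\beta(\theta)-b|\le Chx .
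\]
It follows that
\begin{equation}\label{ulead}
u=h^{1/2}bV(x)(1+O(h)),\qquad\nabla u=h^{-1/2}bV'(x)(\nabla\xi+O(h)).
\end{equation}
In particular, $u>0$ and $\nabla\xi\cdot\nabla u\le-cu/h$. The Taylor remainders carry powers of $x$, which are absorbed by the definition of $\mathcal W$. So, with $\delta=h^n$,
\begin{equation}\label{res}
|\e^2\Delta u-u(u^2+W-\lambda_\e)|\le\delta u\ \text{ in }\mathcal T_1,\qquad|\eta_\e-u|\le\delta u\ \text{ on }\Gamma .
\end{equation}

\emph{Step 3: barriers.} Define
\[
\mathcal L\psi=-h^3(\Delta\psi+2\nabla\ln u\cdot\nabla\psi),\qquad \psi_0=\delta(1+h^{-3}\xi),\qquad E=e^{\mu(\xi-\xi_1)/h}.
\]
By \eqref{ulead}, $\mathcal L\xi\ge ch^2$, and $\mathcal LE\ge chE$ if the constant $\mu>0$ is small. Hence, for every $\Theta\ge0$, the function $\psi=\psi_0+\Theta E$ satisfies $\mathcal L\psi\ge\delta(1+\psi)$. We also have
\[
\e^2\Delta\big(u(1\pm\psi)\big)=(1\pm\psi)\e^2\Delta u\mp u\mathcal L\psi .
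\]
By \eqref{res}, $u(1+\psi)$ is therefore a supersolution, and $u(1-\psi)$ is a subsolution where it is positive. Lemma \ref{comp}, with $\Theta=1$, gives
\[
\eta_\e\ge u(1-\psi_0-E).
\]

For the upper bound we must control $\bar\eta=\max_{\{\xi=\xi_1\}}\eta_\e$. In $\mathcal T_1$ we have $u^2+W-\lambda_\e\ge ch$. So $\e^2\Delta E\le(u^2+W-\lambda_\e)E$ if $\mu$ is small, and $u(1+\psi_0)+\bar\eta E$ is a supersolution. Lemma \ref{comp} gives $\eta_\e\le2u+\bar\eta E$.

Put $\xi_2=\xi_1-h\mu^{-1}\ln2$, so that $E=1/2$ on $\{\xi=\xi_2\}$. In $\{\xi>\xi_2\}$, the function $\eta_\e$ is subharmonic and tends to $0$ at infinity. Hence
\[
\bar\eta\le\max_{\{\xi=\xi_2\}}\eta_\e\le2\max_{\{\xi=\xi_2\}}u+\frac{\bar\eta}2 .
\]
By \eqref{ulead} and the asymptotics of $\Ai$, this yields $\bar\eta\le e^{C/\sqrt h}\min_{\{\xi=\xi_1\}}u$. We may therefore apply Lemma \ref{comp} to $u(1+\psi)$ with $\Theta=e^{C/\sqrt h}$. Altogether,
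\[
|\eta_\e/u-1|\le Ch^{n-3}+\exp\big(Ch^{-1/2}-\mu(\xi_1-\xi)/h\big)\quad\text{in }\mathcal T_1 .
\]
Since $n$ and $\xi_1<\xi_*$ are arbitrary, this proves \eqref{tailn}. Then \eqref{tail1} follows from \eqref{ulead}.
\end{proof}

\section{Further properties}\label{Fur}
The first corollary answers, for positive solutions, the symmetry question of \cite[Section 6]{KS}. It needs no growth, monotonicity or stability assumption.

\begin{cor}
In every dimension, the only positive solution of $\Delta u=u(u^2+z_1)$ in $\R^N$ is $V(z_1)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{local} about any point, with $f=0$, and let $R\to\infty$.
\end{proof}

The second shows that the bound of \cite{KS} on the linearized potential needs only $C^1$ regularity.

\begin{cor}
For every non-degenerate trap and all small $\e$,
\[
3\eta_\e^2+W-\lambda_\e\ge c(\e^{2/3}+|W-\lambda_\e|)\quad\text{in }\R^N .
\]
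\end{cor}
\begin{proof}
On $\Sigma$, combine Proposition \ref{fixed}(a) with \eqref{pos}. Elsewhere $|a|\ge\delta_0$ and $\eta_\e^2\ge a^+-o(1)$.
\end{proof}

\section{Open problems}\label{Open}
Theorem \ref{T2}(iii) stops at the first level of $d$ that meets the cut locus of the Agmon metric, and it is not uniform as $|y|\to\infty$. We have not determined the optimal remainder in Theorem \ref{T1}(iv). The question raised in \cite{AJR}, on vortices in the region of small density for non-radial rotating traps, is not settled here.

\appendix
\section{An integral of the Hastings--McLeod solution}\label{App}
We compute the constant $\kappa$ in \eqref{kappa}. The function $q=V/\sqrt2$ solves $q''=xq+2q^3$, with $q\sim\Ai$ at $+\infty$. The Tracy--Widom distribution $F$ is given by $\ln F(x)=-\int_x^\infty(t-x)q^2dt$. It is proved in \cite{BBD,DIK} that, as $s\to\infty$,
\[
\ln F(-s)=-\frac{s^3}{12}-\frac{\ln s}8+\chi_0+o(1),\qquad\chi_0=\frac{\ln2}{24}+\zeta'(-1).
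\]
Let $H=q'^2-xq^2-q^4$. Then $H'=-q^2$, so $\ln F=-\int_x^\infty H$. Differentiation shows that $(qq'+2xH)'=3H+3q^4$. Hence
\[
\int_x^\infty q^4=\ln F(x)-\tfrac13(qq'+2xH).
\]
At $x=-s$, expansion \eqref{Vas} gives $qq'=-\frac14+o(1)$ and $H=\frac{s^2}4+\frac1{8s}+O(s^{-4})$. Therefore
\[
\int_{-s}^\infty V^4=\frac{s^3}3-\frac{\ln s}2+4\chi_0+\frac23+o(1).
\]
Thus $\kappa=4\chi_0+\frac23$, and $(1-\kappa)/4=\frac1{12}-\chi_0=c_*$.

\end{document}
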